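\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ten}{\otimes}
\newcommand{\bten}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\GRic}{\operatorname{GRic}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[CLSI via strong subadditivity]{Complete logarithmic Sobolev inequality for central semigroups via strong subadditivity}
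\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brannan, Gao and Junge on complete modified log-Sobolev inequalities for central Markov semigroups on compact quantum groups. One use of the data processing inequality shows that such a semigroup dissipates the most entropy in its first time step, and the theorem follows by a telescoping sum. We recover their constants for group von Neumann algebras, free orthogonal quantum groups and quantum automorphism groups. The argument uses no derivation, gradient estimate or metric on the state space. The accompanying curvature bound is proved separately.
\end{abstract}
\maketitle

\section{Introduction}
A modified logarithmic Sobolev inequality says that a Markov semigroup loses relative entropy at an exponential rate. Its complete version (CLSI) asks for the same rate in the presence of an arbitrary auxiliary algebra. Brannan, Gao and Junge \cite{BGJ2} established CLSI for central semigroups on several families of compact quantum groups, as a consequence of a lower bound on geometric Ricci curvature ($\GRic$). This is the first result announced in their paper, and it consists of their Theorems 3.2, 3.3, 3.11 and 3.16. We prove it in the following form. Their further results, such as those on tensor and free products, are not discussed here.

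\begin{theorem}\label{main}
Let $\G$ be a compact quantum group of Kac type, $T_t$ a symmetric central quantum Markov semigroup on $L_\infty(\G)$, and $E$ the conditional expectation onto its fixed points.
\begin{enumerate}
\item[i)] If $T_{t_0}-cE$ is completely positive for some $t_0>0$ and $0<c<1$, then $T_t$ satisfies $\frac{c}{2t_0}$-CLSI. In particular, a finite CB-return time $t_{cb}$ gives $\frac1{4t_{cb}}$-CLSI.
\item[ii)] CLSI holds for Fourier multiplier semigroups under a growth and a gap condition, and for the heat semigroups on free orthogonal quantum groups and on quantum automorphism groups. The constants are given in Theorems \ref{fourier}, \ref{orth} and \ref{aut}.
\item[iii)] $T_t$ satisfies $\GRic\ge0$.
\end{enumerate}
\end{theorem}

The proof in \cite{BGJ2} runs from iii) to ii). It starts with a derivation into a larger von Neumann algebra. Curvature then gives a complete gradient estimate by \cite{LJL}, the gradient estimate makes the Fisher information monotone, and the main theorem of \cite{BGJ1} turns this into CLSI. Wirth and Zhang \cite{WZ} obtain the gradient estimate directly, using a derivation into a bimodule.

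The shortest earlier route we know is that of Gao, Junge, LaRacuente and Li \cite{GJLL}. They prove $\frac1{2t_0}$-CLSI for any symmetric semigroup with $0.9E\le_{cp}T_{t_0}\le_{cp}1.1E$. Their proof iterates an entropy difference lemma to bound $D(\rho\|T_{t_0}\rho)$ by the Fisher information. It then compares $D(\rho\|T_{t_0}\rho)$ with $D(\rho\|E\rho)$ through perturbation estimates in the Bogoliubov--Kubo--Mori metric. More recent criteria treat finite index inclusions \cite{LWW} and matrix algebras \cite{GG,GW}. These results do not assume centrality, and ours does not replace them in that generality.

For central semigroups, neither the differential calculus nor the comparison of relative entropies is needed. With $H(\rho)=\tau(\rho\log\rho)$, we show that
\begin{equation}\label{key}
H(T_t\rho)-H(T_{t+s}\rho)\le H(\rho)-H(T_s\rho),\qquad s,t\ge0 .
\end{equation}
The reason is that the comultiplication lets $T_s$ and $T_t$ act on different tensor factors, where \eqref{key} becomes strong subadditivity. Summing \eqref{key} bounds $H(\rho)-H(T_{t_0}\rho)$ above by $t_0$ times the Fisher information, and convexity of $H$ bounds it below by $cD(\rho\|E\rho)$. This is the whole proof of i). For ii), it remains to check that one convolution kernel is positive.

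The ingredients have a history. For random walks on groups, the monotonicity of entropy increments goes back to Kaimanovich and Vershik \cite{KV}. De Palma and Trevisan \cite{DT} proved its analogue for the bosonic heat semigroup with an auxiliary system. In finite dimensions, Lemma \ref{ssa} is the Lieb--Ruskai inequality \cite{LR} combined with the familiar expression of an entropy difference through a Stinespring dilation (see e.g.\ \cite[Section 2.4]{GG}). The convexity step is taken from \cite{GJL,BGJ1}, and \eqref{key} is an integrated form of the Fisher monotonicity of \cite{BGJ1}. Our contribution is to derive it directly from centrality. For iii) we keep the short argument of \cite{BGJ2} and supply its starting point from published constructions.

Section 2 fixes notation. Section 3 proves i) and ii). Section 4 proves iii) and is independent of Section 3.

\section{Preliminary}
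\subsection{Quantum Markov semigroups}
Let $(\M,\tau)$ be a von Neumann algebra with a faithful normal finite trace. By a \emph{Markov map} we mean a normal, unital, completely positive and trace preserving map $\Phi:\M\to\M$. It is \emph{symmetric} if $\tau(\Phi(x)y)=\tau(x\Phi(y))$. We write $\Phi\ge_{cp}\Psi$ if $\Phi-\Psi$ is completely positive. A \emph{symmetric quantum Markov semigroup} $T_t=e^{-tA}$ is a pointwise weak$^*$-continuous semigroup of symmetric Markov maps. Its generator $A$ is positive and self-adjoint on $L_2(\M)$. Its fixed points form a subalgebra $\N$ with trace preserving expectation $E$, and $T_t$ and $E$ are $\N$-bimodule maps.

We use Stinespring's theorem in matrix form. For every Markov map $\Phi$ there are a set $S\ni0$ and a normal unital $*$-homomorphism
\begin{equation}\label{dilation}
\pi:\M\to B(\ell_2(S))\bten\M\qquad\text{with}\qquad \pi(x)_{00}=\Phi(x).
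\end{equation}
To recall why, let $\K$ be the Stinespring bimodule, obtained from the algebraic tensor product $\M\odot\M$ and the form
\begin{equation}\label{form}
\langle a\ten b,c\ten d\rangle_\Phi=\tau\big(b^*\Phi(a^*c)d\big).
\end{equation}
The vectors $1\ten b$ span a copy of the right module $L_2(\M)$, on which the left action compresses to $\Phi$. Its complement, like any normal right module, is a summand of a multiple of $L_2(\M)$. So it becomes such a multiple once we add to $\K$ enough copies of the bimodule $L_2(\M)$. The left action commutes with the right one and therefore has the form \eqref{dilation}.

\subsection{Modified logarithmic Sobolev inequalities}
For positive $a,b\in\M$ with $b$ invertible, put
\[
H(a)=\tau(a\log a),\qquad D(a\|b)=\tau(a\log a-a\log b).
\]
The one substantial fact about entropy that we use is the \emph{data processing inequality} \cite{U}: for every Markov map $\Psi$,
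\begin{equation}\label{dpi}
D(\Psi a\|\Psi b)\le D(a\|b).
\end{equation}
By scaling, $a$ and $b$ need not be normalized. Three familiar consequences are that $H(\Psi a)\le H(a)$, that $H$ is convex, and that $D(a\|b)\ge0$ when $\tau(a)=\tau(b)$.

Let $\rho\in\M\cap\dom(A^{1/2})$ be positive and invertible. Then $\log\rho\in\dom(A^{1/2})$ by \cite[Lemma 7.2]{CS}, and the \emph{Fisher information} is
\begin{equation}\label{fisher}
I(\rho)=\langle A^{1/2}\rho,A^{1/2}\log\rho\rangle=\lim_{s\to0}\frac1s\,\tau\big((\rho-T_s\rho)\log\rho\big).
\end{equation}
The second equality is the spectral theorem. Since $\log E\rho\in\N$, we have $D(\rho\|E\rho)=H(\rho)-H(E\rho)$. The semigroup satisfies \emph{$\lambda$-MLSI} if
\[
2\lambda D(\rho\|E\rho)\le I(\rho)
\]
for all such $\rho$. This covers non-invertible $\rho$ as well, since both sides are then defined as limits along $\rho+\varepsilon1$. The semigroup satisfies \emph{$\lambda$-CLSI} if $T_t\ten\id_\R$, whose expectation is $E\ten\id_\R$, satisfies $\lambda$-MLSI for every finite von Neumann algebra $(\R,\tau)$.

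\subsection{CB-return time}
The space $L_\infty^1(\N\subset\M)$ has the norm $\sup\|axb\|_1$, taken over unit vectors $a,b\in L_2(\N)$. Its matrix norms are those of the inclusions $M_n(\N)\subset M_n(\M)$. The \emph{CB-return time} $t_{cb}$ is the infimum of all $t$ with
\begin{equation}\label{return}
\|T_t-E:L_\infty^1(\N\subset\M)\to\M\|_{cb}\le\tfrac12 .
\end{equation}
The following known fact \cite{GJL} serves only to express the result in terms of $t_{cb}$. The examples do not need it.

\begin{lemma}\label{order}
Condition \eqref{return} implies $T_t\ge_{cp}\frac12E$.
\end{lemma}
\begin{proof}
Let $x\in M_n(\M)$ be positive, $e=E(x)+\varepsilon1$ and $y=e^{-1/2}xe^{-1/2}$. Then $E(y)\le1$, so $\|ayb\|_1\le\|ay^{1/2}\|_2\|y^{1/2}b\|_2\le1$ for unit vectors $a,b\in L_2(M_n(\N))$. Hence $(T_t-E)y\ge-\frac12$, and by the bimodule property $(T_t-E)x\ge-\frac12e$. Let $\varepsilon\to0$.
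\end{proof}

\subsection{Compact quantum groups}
See \cite{NT} for background. For $\G$ of Kac type, the Haar state $\tau$ on $\M=L_\infty(\G)$ is a trace, and the comultiplication $\Delta:\M\to\M\bten\M$ is a normal, unital, trace preserving $*$-homomorphism. The irreducible unitary representations $u^\alpha$, of dimension $d_\alpha$, satisfy
\begin{equation}\label{schur}
\Delta(u^\alpha_{ij})=\sum_l u^\alpha_{il}\ten u^\alpha_{lj},\qquad
\tau\big((u^\alpha_{ij})^*u^\beta_{kl}\big)=d_\alpha^{-1}\delta_{\alpha\beta}\delta_{ik}\delta_{jl}.
\end{equation}
Their coefficients span a weak$^*$-dense $*$-subalgebra $\mathcal O(\G)$. We write $\chi_\alpha=\sum_iu^\alpha_{ii}$ for the characters. A semigroup on $\M$ is \emph{central} if
\[
(T_t\ten\id)\Delta=\Delta T_t=(\id\ten T_t)\Delta,\qquad t\ge0.
\]

\section{Central semigroups on compact quantum groups}
We begin with strong subadditivity in the form we need.

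\begin{lemma}\label{ssa}
Let $\Phi$ and $\Psi$ be Markov maps on $\M$ and $\Q$, with $\Phi$ symmetric. Write $\Phi_1=\Phi\ten\id$ and $\Psi_2=\id\ten\Psi$. For every positive invertible $\omega\in\M\bten\Q$,
\[
H(\Psi_2\omega)-H(\Phi_1\Psi_2\omega)\le H(\omega)-H(\Phi_1\omega).
\]
\end{lemma}
\begin{proof}
Take $\pi$ from \eqref{dilation} and set $y(\omega)=(\pi\ten\id)(\Phi_1\omega)$, an $S\times S$ matrix over $\M\bten\Q$. As $\pi$ is a $*$-homomorphism, $(\log y(\omega))_{00}=\Phi_1(\log\Phi_1\omega)$.

For a finite set $F\subset S$ containing $0$, let $y_F(\omega)$ be the $F\times F$ corner of $y(\omega)$. As $F$ increases, $y_F(\omega)\oplus1\to y(\omega)$ strongly, with spectra in a fixed compact subset of $(0,\infty)$. So the logarithms converge strongly too. Using the trace $\operatorname{Tr}\ten\tau$ on $M_F(\M\bten\Q)$ and the symmetry of $\Phi$, we get
\[
D\big(e_{00}\ten\omega\,\|\,y_F(\omega)\big)=H(\omega)-\tau\big(\omega\,(\log y_F(\omega))_{00}\big)\longrightarrow H(\omega)-H(\Phi_1\omega).
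\]
The Markov map $\id_{M_F}\ten\Psi_2$ sends $e_{00}\ten\omega$ to $e_{00}\ten\Psi_2\omega$, and $y_F(\omega)$ to $y_F(\Psi_2\omega)$. Apply \eqref{dpi} and pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
Fix $\R$, and keep the letters $T_t$, $E$, $\Delta$ for their tensor products with $\id_\R$. Let $\rho\in\M\bten\R$ be positive, invertible and in the form domain, and write $\rho_t=T_t\rho$.

Apply Lemma \ref{ssa} with $\Q=\M\bten\R$, $\Phi=T_s$, $\Psi=T_t$ and $\omega=\Delta\rho$. By centrality,
\[
\Phi_1\omega=\Delta\rho_s,\qquad\Psi_2\omega=\Delta\rho_t,\qquad\Phi_1\Psi_2\omega=\Delta\rho_{t+s}.
\]
Since $\Delta$ preserves $H$, we obtain
\[
H(\rho_t)-H(\rho_{t+s})\le H(\rho)-H(\rho_s)\le\tau\big((\rho-\rho_s)\log\rho\big),
\]
where the last inequality is $D(\rho_s\|\rho)\ge0$. Take $s=t_0/n$, sum over $t=0,s,\dots,(n-1)s$, and let $n\to\infty$. By \eqref{fisher},
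\[
H(\rho)-H(\rho_{t_0})\le t_0I(\rho).
\]
By hypothesis $T_{t_0}=cE+(1-c)\Theta$ for a Markov map $\Theta$. Convexity and $H(\Theta\rho)\le H(\rho)$ give
\[
H(\rho_{t_0})\le cH(E\rho)+(1-c)H(\rho).
\]
Adding the last two inequalities yields $cD(\rho\|E\rho)\le t_0I(\rho)$, which is $\frac c{2t_0}$-CLSI. The statement about $t_{cb}$ follows from Lemma \ref{order}.
\end{proof}

To apply this with $c=\frac12$, we write $T_t-\frac12E$ as a convolution. For $f\in\M$ let
\[
\Lambda_f(x)=(\tau\ten\id)\big((f\ten1)\Delta(x)\big).
\]
This map is normal, and it is completely positive when $f\ge0$. By \eqref{schur}, for any norm convergent series,
\begin{equation}\label{kernel}
f=\sum_\alpha m_\alpha d_\alpha\chi_\alpha^*\qquad\Longrightarrow\qquad\Lambda_f(u^\alpha_{ij})=m_\alpha u^\alpha_{ij}.
\end{equation}
The numerical series that appear below are the same as in \cite{BGJ2}.

\subsection{Fourier multipliers on group von Neumann algebras}
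Let $G$ be a discrete group, and let $u_g$ be the canonical unitaries of $\mathcal L(G)$. Here $\Delta(u_g)=u_g\ten u_g$, so every Fourier multiplier is central. Write $\log^+=\max(\log,0)$.

\begin{theorem}\label{fourier}
Let $T_t(u_g)=e^{-t\psi(g)}u_g$ be a symmetric quantum Markov semigroup with $\psi\not\equiv0$, and let $G_0=\{g:\psi(g)=0\}$. Suppose that, for some $r>0$,
\[
C_r=\sum_{g\notin G_0}r^{\psi(g)}<\infty\qquad\text{and}\qquad\sigma=\inf_{g\notin G_0}\psi(g)>0 .
\]
Then $T_t$ satisfies $\lambda$-CLSI with $\lambda=\big(4\sigma^{-1}\log^+(2C_r)-4\log r\big)^{-1}$.
\end{theorem}
\begin{proof}
The fixed algebra is $\mathcal L(G_0)$, so $\psi$ is constant on the cosets $gG_0$. Thus $C_r<\infty$ forces $G_0$ to be finite. Let $p$ be the projection $|G_0|^{-1}\sum_{g\in G_0}u_g$. Put
\[
t_0=\sigma^{-1}\log^+(2C_r)-\log r,\qquad f=\sum_{g\notin G_0}e^{-t_0\psi(g)}u_g .
\]
We have $t_0>0$ because $C_r\ge r^\sigma$. Since $t_0+\log r\ge0$,
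\[
\|f\|\le\sum_{g\notin G_0}r^{\psi(g)}e^{-(t_0+\log r)\psi(g)}\le C_re^{-\sigma(t_0+\log r)}\le\tfrac12 .
\]
Also $f=fp$, and $f=f^*$ because $\psi(g^{-1})=\psi(g)$. Hence $f\ge-\frac12p$. By \eqref{kernel}, $T_{t_0}-\frac12E$ is the convolution with $f+\frac12|G_0|p\ge0$. Theorem \ref{main} i) gives $\lambda=1/(4t_0)$.
\end{proof}

\begin{rem}
The constant in \cite[Theorem 3.3]{BGJ2} is printed with $\log$ in place of $\log^+$. The proof there uses times $t\ge-\log r$, so it presupposes $2C_r\ge1$, and then the two constants agree. This restriction cannot simply be dropped, as the following example shows.

By a random choice, there are $m=10n$ vectors $v_j\in\Z_2^n$ such that $w(g)=\#\{j:g\cdot v_j=1\}\ge m/4$ for all $g\ne0$. On $\Z_2\times\Z_2^n$ take $\psi(a,g)=1_{a\neq0}+8w(g)/m$. The gap $\sigma=1$ is attained once, so as $r\to0$ the printed constant tends to $(4\log2)^{-1}$ for every $n$. But $T_t$ is a random walk on the dual group with $m+1$ possible steps and total rate $9/2$. Started at a point, it has Shannon entropy $O(\log n)$ at time $1$, whereas $\lambda$-MLSI requires at least $(1-e^{-2\lambda})n\log2$.
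\end{rem}

\subsection{Free orthogonal quantum groups}
Let $U_0=1$, $U_1=x$ and $U_{k+1}=xU_k-U_{k-1}$. For $k\ge1$, the polynomial $U_k=x^k-(k-1)x^{k-2}+\cdots$ has all its zeros in $(-2,2)$, and $|U_k|\le k+1$ on $[-2,2]$.

For $N\ge2$, the irreducible representations of $O_N^+$ are indexed by $k\ge0$. They satisfy $d_k=U_k(N)$ and $\chi_k=U_k(\chi_1)$, where $\chi_1$ is self-adjoint with spectrum $[-2,2]$ \cite{Ba96}. The \emph{heat semigroup} \cite{CFK} is the symmetric central semigroup
\[
T_t(u^k_{ij})=e^{-ta_k}u^k_{ij},\qquad a_k=U_k'(N)/U_k(N).
\]

\begin{theorem}\label{orth}
The heat semigroup on $O_N^+$ satisfies $\lambda$-CLSI with
\[
\lambda=\Big(4N\log\frac{N}{1-\sqrt{2/3}}\Big)^{-1}.
\]
\end{theorem}
\begin{proof}
Let $x_1,\dots,x_k$ be the zeros of $U_k$. The numbers $N-x_j$ are positive with mean $N$. Comparing their arithmetic, geometric and harmonic means gives the bounds of \cite{FHLUZ},
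\[
d_k=\prod_j(N-x_j)\le N^k,\qquad a_k=\sum_j\frac1{N-x_j}\ge\frac kN .
\]
In particular $E=\tau(\cdot)1$. By \eqref{kernel}, $T_t-\frac12E$ is the convolution with $\frac12+f$, where $f=\sum_{k\ge1}e^{-ta_k}d_k\chi_k$ is self-adjoint. This series converges when $r=Ne^{-t/N}<1$, with
\[
\|f\|\le\sum_{k\ge1}(k+1)r^k=(1-r)^{-2}-1 .
\]
The bound equals $\frac12$ at $r=1-\sqrt{2/3}$, that is, at $t=1/(4\lambda)$. Apply Theorem \ref{main} i).
\end{proof}

\subsection{Quantum automorphism groups}
Let $\G$ be the quantum automorphism group of a $C^*$-algebra of dimension $4\le d<\infty$ with its canonical trace. Put $P_k(x)=U_{2k}(\sqrt x)$. The irreducible representations are again indexed by $k\ge0$. They satisfy $d_k=P_k(d)$ and $\chi_k=P_k(\chi)$, where $\chi$ is self-adjoint with spectrum $[0,4]$ \cite{Ba99,Br}. The heat semigroup \cite[Section 3.3]{BGJ2} is defined as above, with $a_k=P_k'(d)/P_k(d)$.

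\begin{theorem}\label{aut}
The heat semigroup on $\G$ satisfies $\lambda$-CLSI with
\[
\lambda=\Big(4d\log\frac{3(d-1)}{4-\sqrt{13}}\Big)^{-1}.
\]
\end{theorem}
\begin{proof}
For $k\ge1$, the $k$ zeros of $P_k$ lie in $(0,4)$ and have sum $2k-1\ge k$. The same comparison of means gives $d_k\le(d-1)^k$ and $a_k\ge k/d$. With $f$ as in the previous proof and $r=(d-1)e^{-t/d}<1$,
\[
\|f\|\le\sum_{k\ge1}(2k+1)r^k=\frac{3r-r^2}{(1-r)^2}.
\]
This equals $\frac12$ at $r=(4-\sqrt{13})/3$, that is, at $t=1/(4\lambda)$.
\end{proof}

\section{The curvature bound}
It remains to prove Theorem \ref{main} iii). Let
\[
\Gamma(x,y)=\tfrac12\big(A(x^*)y+x^*A(y)-A(x^*y)\big).
\]
A \emph{derivation triple} $(\A,\hat\M,\delta)$ consists of a weak$^*$-dense, $T_t$-invariant $*$-subalgebra $\A\subset\M\cap\dom(A^{1/2})$, a trace preserving inclusion of $\M$ in a finite von Neumann algebra $\hat\M$, and a $*$-preserving derivation $\delta:\A\to L_2(\hat\M)$ with
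\[
E_\M\big(\delta(x)^*\delta(y)\big)=\Gamma(x,y).
\]
Here $E_\M$ is the expectation onto $\M$. The condition $\GRic\ge0$ asks for such a triple and a symmetric quantum Markov semigroup $\hat T_t=e^{-t\hat A}$ on $\hat\M$ extending $T_t$, such that
\[
\delta A-\hat A\delta=\Ric\circ\,\delta\qquad\text{on }\textstyle\bigcup_{t>0}T_t(\A)
\]
for a positive bimodule operator $\Ric$ on the closed span of $\A\delta(\A)$ \cite[Definitions 2.2 and 2.3]{BGJ2}. We shall obtain $\Ric=0$.

For the existence of a derivation triple, \cite{BGJ2} refers to an unpublished preprint. We use instead the bimodule of Cipriani and Sauvageot \cite{CS} and Shlyakhtenko's semicircular systems, in the following form.

\begin{theorem}[{\cite{Sh}; see \cite[Section 3]{KrV}}]\label{semi}
Let $\HH$ be a normal Hilbert $\M$-bimodule with an anti-unitary involution $J$ such that $J(x\xi y)=y^*J(\xi)x^*$. Then there are a finite von Neumann algebra $(\tilde\M,\tau)\supset(\M,\tau)$ and an isometric bimodule embedding $\HH\subset L_2(\tilde\M)$ under which $J\xi=\xi^*$.
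\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} iii)]
Let $\A=\mathcal O(\G)$, and let $V_\alpha$ be the span of the coefficients of $u^\alpha$. For $x\in V_\alpha$ we have $\Delta(T_tx)=(\id\ten T_t)\Delta x\in V_\alpha\ten\M$. Since $L_2(\M)=\bigoplus_\beta V_\beta$ and $\Delta$ maps $V_\beta$ isometrically into $V_\beta\ten V_\beta$, it follows that $T_tx\in V_\alpha$. These spaces are finite dimensional, so $\A\subset\dom(A)$, and both $T_t$ and $A$ preserve $\A$.

We first construct a derivation triple. Let $\HH_0$ be the kernel of the multiplication map $\A\odot\A\to\A$. In the notation \eqref{form}, $\langle\cdot,\cdot\rangle_{\id}$ vanishes on $\HH_0$, so there
\[
\langle\xi,\eta\rangle:=-\tfrac12\langle\xi,\eta\rangle_A=\lim_{t\to0}\tfrac1{2t}\langle\xi,\eta\rangle_{T_t}.
\]
This form inherits three properties from the forms $\langle\cdot,\cdot\rangle_{T_t}$. It is positive semidefinite. The two actions of $\A$ respect adjoints and satisfy $\|x\xi y\|\le\|x\|\|\xi\|\|y\|$. Finally, $J(a\ten b)=b^*\ten a^*$ is isometric, by symmetry of $T_t$. Let $\HH$ be the resulting Hilbert space. The functionals
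\[
x\mapsto\langle a\ten b,xc\ten d\rangle_A=\tau\big(x\,cA(db^*)a^*\big)
\]
are normal, so the left action on $\HH$ extends normally to $\M$. Conjugating by $J$, so does the right action. Embed $\HH\subset L_2(\tilde\M)$ by Theorem \ref{semi}.

The map $\partial x=i(x\ten1-1\ten x)$ is a derivation with $J\partial x=\partial(x^*)$. Expanding the form gives $\langle\partial x,(\partial y)z\rangle=\tau(\Gamma(x,y)z)$ for $x,y,z\in\A$. Thus $(\A,\tilde\M,\partial)$ is a derivation triple.

Now, following \cite{BGJ2}, embed $\M$ in $\hat\M=\tilde\M\bten\M$ by $\Delta$, and set
\[
\delta=(\partial\ten\id)\Delta,\qquad\hat T_t=\id\ten T_t .
\]
Then $\delta$ is a $*$-preserving derivation. Writing $\Delta x=\sum x_{(1)}\ten x_{(2)}$ and using $(A\ten\id)\Delta=\Delta A$, we get
\[
(E_\M\ten\id)\big(\delta(x)^*\delta(y)\big)=\sum\Gamma(x_{(1)},y_{(1)})\ten x_{(2)}^*y_{(2)}=\Delta\big(\Gamma(x,y)\big).
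\]
Hence $(\A,\hat\M,\delta)$ is a derivation triple. The identity $(\id\ten T_t)\Delta=\Delta T_t$ shows that $\hat T_t$ extends $T_t$ and that $\hat T_t\delta=\delta T_t$. Differentiating on each $V_\alpha$ gives $\delta(\A)\subset\dom(\hat A)$ and $\hat A\delta=\delta A$, so $\Ric=0$.
\end{proof}

\end{document}
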